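\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\m}{{\cal M}}
\newcommand{\es}{{\cal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dimo}{\noindent{\it Proof.\ }}
\newcommand{\cvd}{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{\bf\Large Global hyperbolicity and a sharp Hopf--Rinow theorem for spacelike geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an existence theorem for geodesics which is valid in every globally hyperbolic spacetime, with no Killing vector field and no bounds on the metric. Two causally unrelated points are joined by a geodesic whenever a minimax distance between them is smaller than the sum of their completeness radii. The geodesic is not longer than that distance, and de Sitter spacetime shows that the inequality is optimal. We deduce geodesic connectedness from completeness and causality conditions, and a sharp comparison theorem with Robertson--Walker models. An explicit example shows that ordinary geodesic completeness cannot play the role of the radii.
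\end{abstract}

\section{Introduction}

A complete Riemannian manifold is geodesically connected. For a Lorentzian manifold $(\m,g)$ this is false, even under global hyperbolicity, and finding the right substitute for the Hopf--Rinow theorem is a basic problem of global Lorentzian geometry (see the survey \cite{CS}). The geodesics from $p$ to $q$ are the critical points of the action
\begin{equation}\label{action}
f(z)=\int_0^1 g(\dot z,\dot z)\,ds ,
\end{equation}
but $f$ is strongly indefinite and may violate the Palais--Smale condition at every level. The main known results are the following.
\begin{itemize}
\item[1.] In a globally hyperbolic spacetime, causally related points are joined by a geodesic (Avez \cite{Av}, Seifert \cite{Se}). So the problem concerns spacelike geodesics.
\item[2.] A timelike Killing vector field allows one to remove the negative directions of $f$ \cite{BFG,GM1,GP}. Candela, Flores and S\'anchez \cite{CFS} proved that a complete timelike Killing field and a complete Cauchy hypersurface imply geodesic connectedness. Bartolo and Caponio \cite{BC} have recently characterized the connected pairs when the field is only causal.
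\item[3.] For time--dependent metrics $g_t-\beta dt^2$ on $\es\times\R$, the reference result is due to Benci, Fortunato and Masiello \cite{BFM} (see also \cite{GM2,Ma}). They assume uniform bounds on the coefficients and on their $t$--derivatives, together with
\[
\limsup_{t\to+\infty}\partial_tg_t\le 0\le\liminf_{t\to-\infty}\partial_tg_t ,
\]
which forces $g_t=o(|t|)$. Abbondandolo and Majer \cite{AM} obtained the Morse relations when, moreover, all large slabs $\es\times[-T,T]$ are convex.
\item[4.] Other results rely on a warped product structure \cite{FS}, on convex functions \cite{AK}, or on properness conditions for the exponential map combined with restrictions on conjugate points \cite{BP,CFH}.
\end{itemize}
The lesson of \cite{CFS} is that, for stationary spacetimes, the analytic hypotheses are disguised forms of causality and completeness. Without a Killing field no such description was available. S\'anchez \cite[Section 5]{Sa} observed that the hypotheses in item 3 imply global hyperbolicity and the absence of horizons, and asked to what extent the remaining ones are needed.

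Our aim is to give a geometric existence theorem for all globally hyperbolic spacetimes. Its model is the local form of the Hopf--Rinow theorem. In any Riemannian manifold, let $r(p)$ be the infimum of the lengths of the inextendible geodesics issuing from $p$. If $d(p,q)<r(p)+r(q)$, then $p$ and $q$ are joined by a geodesic of length $d(p,q)$.

Both quantities have Lorentzian counterparts (Definitions \ref{radius} and \ref{ribbon}). Let $t$ be a Cauchy temporal function and $D=\{t_-\le t\le t_+\}$ a {\em slab}.
\begin{itemize}
\item The {\em completeness radius} $r_D(p)$ is the infimum of the lengths of the spacelike geodesics from $p$, contained in $D$, which are inextendible or end tangentially on $\partial D$.
\item The {\em minimax distance} $d_D(p,q)$ is the infimum, over the timelike ribbons in $D$ with $p$ and $q$ on opposite edges, of the supremum of the lengths of the spacelike curves which cross the ribbon from $p$ to $q$.
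\end{itemize}

\begin{theorem}\label{main}
Let $(\m,g)$ be a globally hyperbolic spacetime, and let $p,q$ be causally unrelated points in the interior of a slab $D$. If
\begin{equation}\label{ineq}
d_D(p,q)<r_D(p)+r_D(q),
\end{equation}
then $p$ and $q$ are joined by a spacelike geodesic contained in $D$ whose length is at most $d_D(p,q)$.
\end{theorem}
Nothing else is assumed, and both $t$ and $D$ may be chosen freely. The right side of (\ref{ineq}) cannot be multiplied by any constant greater than $1$ (Appendix, \S1).

The two sides of (\ref{ineq}) separate causality from completeness. We call $\m$ {\em slab complete} if the radii can be made arbitrarily large. We say that it has {\em no horizons} if light can travel to and from each point across suitable ribbons (Definition \ref{global}). The latter condition is conformally invariant, and it keeps $d_D$ bounded.

\begin{theorem}\label{hr}
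A slab complete, globally hyperbolic spacetime with no horizons is geodesically connected.
\end{theorem}
This contains the existence theorems of \cite{BFM} and \cite{GM1} and the static case of \cite{CFS}. It also applies to complete metrics with a cocompact symmetry group and no Killing field (Section \ref{secappl}). In the next result, $\Theta=\frac12\partial_tg_t$ is the second fundamental form of the slices. Neither curvature bounds nor geodesic completeness are required.

\begin{theorem}\label{comparison}
Let $\m=\es\times I$ with $g=g_t-dt^2$. Assume that some slice is complete and that $\Theta$ is bounded, relative to $g_t$, on each slab.
\begin{itemize}
\item[(a)] Let $I=\R$ and $H>0$. Suppose that $\Theta\le Hg_t$ for $t\ge0$ and $\Theta\ge-Hg_t$ for $t\le0$. Then any two points of the slice $t=0$ at $g_0$--distance $d_0<2/H$ are joined by a geodesic of length at most $\frac2H\arcsin\frac{Hd_0}{2}$.
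\item[(b)] Suppose that near the future end of $I$ either $\Theta\le0$, or $\sup I=+\infty$ and $\Theta\le(a'/a)g_t$ for a smooth, positive, non--decreasing function $a$ with $\int^{+\infty}dt/a=+\infty$. Suppose that the time--reversed condition holds near the past end. Then $\m$ is geodesically connected.
\end{itemize}
\end{theorem}
So, simultaneous events less than two Hubble radii apart are always joined by a geodesic, and de Sitter spacetime is extremal for both bounds in (a). By (b), every such cosmology on $\es\times(0,+\infty)$ with $0\le\Theta\le g_t/t$ is geodesically connected, however inhomogeneous it is. This fails for $0\le\Theta\le\kappa g_t/t$ as soon as $\kappa>1$.

It is natural to try to replace slab completeness by geodesic completeness. This is not possible, even for analytic metrics uniformly comparable to the Minkowski one (Appendix, \S2).

The penalization, the Galerkin scheme and the a priori estimate used below come from \cite{BFM}; we use the estimate in a form close to that of \cite{AM}. An inf--sup of areas over timelike hypersurfaces was introduced by Headrick and Hubeny \cite{HH} for surfaces of codimension two in holography, and $d_D$ is an analogue for curves. The new steps are a sharp bound for the minimax level in terms of ribbons, and a truncation of the metric whose only possible effect is to produce the geodesics that define $r_D$.

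Section \ref{sectools} contains the definitions and two lemmas on geodesics. In Section \ref{secfun} we find a saddle point below a prescribed level for spacetimes which are static outside a compact set. Section \ref{secrib} introduces the comparison curves and the truncation. Theorems \ref{main} and \ref{hr} are proved in Section \ref{secmain}, and the applications in Section \ref{secappl}. The Appendix discusses the accuracy and the limits of the results.

\section{Tools in Lorentzian Geometry}\label{sectools}

All objects are smooth, and spacetimes are connected. We refer to \cite{ON} for background. A globally hyperbolic spacetime has a Cauchy temporal function $t$ \cite{BS}. Any such function, with range an open interval $I$, yields a splitting
\begin{equation}\label{split}
\m=\es\times I,\qquad g=g_t-\beta\,dt^2 ,
\end{equation}
where $\beta>0$ is a function on $\m$ and each $g_t$ is a Riemannian metric on $\es$. We write $p=(x_p,t_p)$, $\Theta=\frac12\partial_tg_t$ and $J(p)=J^+(p)\cup J^-(p)$. A {\em slab} is a set $D=\es\times[t_-,t_+]$ with $[t_-,t_+]\subset I$. Every inextendible causal curve meets every slice, and $J(p)\cap D$ is compact for $p\in D$.

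\begin{definition}\label{radius}{\em
Let $p$ be an interior point of $D$. A spacelike geodesic which starts at $p$ and is contained in $D$ is {\em obstructing} if either it cannot be extended forward as a geodesic of $\m$, or it ends at a point of $\partial D$ where it is tangent to $\partial D$. The radius $r_D(p)$ is the infimum of the lengths of the obstructing geodesics, with $r_D(p)=+\infty$ if there are none.}
\end{definition}

\begin{definition}\label{ribbon}{\em
A {\em ribbon} in $D$ from $p$ to $q$ is a map
\[
\Phi:[t_-,t_+]\times[0,1]\to D,\qquad \Phi(t,\lambda)=(X(t,\lambda),t),
\]
such that $\partial_t\Phi$ is timelike, $\partial_\lambda X\ne0$, $\Phi(t_p,0)=p$ and $\Phi(t_q,1)=q$. Thus
\begin{equation}\label{EFG}
\Phi^*g=E\,dt^2+2F\,dt\,d\lambda+G\,d\lambda^2,\qquad E<0<G .
\end{equation}
A {\em crossing} is an absolutely continuous curve $(t(s),\lambda(s))$ in the rectangle, from $(t_p,0)$ to $(t_q,1)$, which is spacelike and has $\dot\lambda>0$ almost everywhere. The {\em width} of $\Phi$ is the supremum of the lengths of its crossings, and is $0$ if there are none. Finally, $d_D(p,q)$ is the infimum of the widths of the ribbons in $D$ from $p$ to $q$.}
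\end{definition}
Completing the square in (\ref{EFG}) gives
\begin{equation}\label{crossbound}
\mbox{length of a crossing}\ \le\ \max\sqrt{G-F^2/E},
\end{equation}
where the maximum is taken along the crossing. If $q\notin J(p)$, then $x_p\ne x_q$, and any regular path $x(\lambda)$ from $x_p$ to $x_q$ defines a {\em vertical} ribbon $X(t,\lambda)=x(\lambda)$. Hence $d_D(p,q)$ is finite.

\begin{definition}\label{global}{\em
(i) $\m$ is {\em slab complete} (with respect to $t$) if for all $p,q\in\m$ and $L>0$ there is a slab $D$, containing $p$ and $q$ in its interior, with $r_D(p)\ge L$ and $r_D(q)\ge L$.

(ii) $\m$ has {\em no horizons} if any two causally unrelated points $p,q$ are joined by a ribbon, defined for all $t\in I$, in which both lightlike curves issuing from $(t_p,0)$ with increasing $\lambda$ reach the edge $\lambda=1$.}
\end{definition}

\begin{remark}\label{nohor}{\em
The lightlike curves of a ribbon solve $dt/d\lambda=n_\pm(t,\lambda)$, where $n_-<0<n_+$ are the roots of $En^2+2Fn+G=0$. For a vertical ribbon, $n_\pm=\pm\sqrt{G/\beta}$. So there are no horizons if $I=\R$ and, over each compact subset of $\es$, we have $g_t\le a(t)^2\beta\,g_0$ for a continuous $a>0$ such that $\int dt/a$ diverges at both ends (compare \cite[Proposition 4.3]{Sa}). Standard stationary spacetimes with Cauchy slices have no horizons either, since $n_\pm$ does not depend on $t$ for ribbons made of Killing orbits.}
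\end{remark}

Let $z=(x,t)$ be a geodesic of a metric of the form (\ref{split}). Put $e=g(\dot z,\dot z)$ and $P=\beta\dot t$. The Euler--Lagrange equation for $t$ and the constancy of $e$ read
\begin{equation}\label{teq}
\dot P=\tfrac12\,\partial_t\beta\;\dot t^{\,2}-\Theta(\dot x,\dot x),\qquad g_t(\dot x,\dot x)=e+P\dot t .
\end{equation}

\begin{lemma}\label{gronwall}
Assume that $e\le e_0$ with $e_0>0$, and that along $z$ we have $\beta\le c$, $|\partial_t\beta|\le2k\beta$ and $|\Theta|\le kg_t$. Then $Y=ce_0+2P^2$ satisfies $|\dot Y|\le4kY|\dot t|$. Moreover, $\dot Y=0$ wherever $\partial_t\beta$ and $\Theta$ vanish.
\end{lemma}
\dimo By (\ref{teq}), $|\dot P|\le k(e_0+2P\dot t)$. Therefore
\[
|\dot Y|=4|P\dot P|\le4k(e_0\beta+2P^2)|\dot t|\le 4kY|\dot t| .
\]
The last assertion is clear from (\ref{teq}). \cvd

Global hyperbolicity controls the spacelike geodesics which start close to the light cone.

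\begin{lemma}\label{nearnull}
Let $p$ be an interior point of $D$. Let $\gamma_j$ be the maximal geodesics from $p$ with unit spacelike initial velocities $v_j$, where $v_j\to\infty$ in $T_p\m$. Then, up to a subsequence, every $\gamma_j$ leaves $D$. If $\gamma_j([0,s_j])\subset D$, then along a further subsequence
\[
s_j\to0,\qquad \gamma_j(s_j)\ \mbox{converges to a point of } J(p),\qquad |dt(\dot\gamma_j(s_j))|\to+\infty .
\]
\end{lemma}
\dimo Up to a subsequence, $v_j=\mu_ju_j$ with $\mu_j\to+\infty$ and $u_j\to u\neq0$. The vector $u$ is lightlike, so its geodesic $\gamma_u$ satisfies $\gamma_u(\sigma^*)\notin D$ for some $\sigma^*>0$. For large $j$, the geodesics $\gamma_{u_j}$ are defined on $[0,\sigma^*]$, converge there to $\gamma_u$ in $C^1$, and end outside $D$. As $\gamma_j(s)=\gamma_{u_j}(\mu_js)$, we get $\mu_js_j\le\sigma^*$, and we may assume that $\mu_js_j\to\sigma$. Then $\gamma_j(s_j)\to\gamma_u(\sigma)$ and $\mu_j^{-1}dt(\dot\gamma_j(s_j))\to dt(\dot\gamma_u(\sigma))\ne0$. \cvd

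In particular, the unit initial velocities of the obstructing geodesics from $p$ lie in a compact set. Hence $r_D(p)>0$.

\section{Functional framework}\label{secfun}

In this section $\Sigma$ is a closed connected manifold, and $g=g_t-\beta dt^2$ is a metric on $\Sigma\times\R$ such that $\partial_t\beta$ and $\Theta$ vanish for $t\notin[t_-,t_+]$. Fix $c\ge1$ and $k>0$ with
\begin{equation}\label{bounds}
c^{-1}\le\beta\le c,\qquad|\partial_t\beta|\le2k\beta,\qquad|\Theta|\le kg_t .
\end{equation}
Let $p,q\in\Sigma\times[t_-,t_+]$, and put $\Delta=t_q-t_p$ and $T^*(s)=t_p+s\Delta$. Embed $\Sigma$ in some $\R^N$. The $H^1$ curves in $\Sigma$ from $x_p$ to $x_q$ form a complete Hilbert submanifold $\Omega$ of $H^1([0,1],\R^N)$. Put $W=T^*+H^1_0([0,1],\R)$. The action (\ref{action}) is the $C^1$ functional
\[
f(x,\tau)=\int_0^1\big(g_\tau(\dot x,\dot x)-\beta(x,\tau)\dot\tau^2\big)\,ds\qquad\mbox{on }\Omega\times W .
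\]
We denote the $L^2$ norm by $\|\cdot\|$.

\begin{proposition}\label{saddle}
Let $L>0$. Assume that there is a continuous map $\xi:W\to\Omega$ with $f(\xi(\tau),\tau)\le L^2$ for all $\tau\in W$. Then $p$ and $q$ are joined by a geodesic $z:[0,1]\to\Sigma\times\R$ with $g(\dot z,\dot z)\le L^2$.
\end{proposition}

For the proof, put $R=c^4(L^2+\Delta^2)\exp(4k(t_+-t_-))$. Define $\psi(y)=0$ for $y\le R$, and
\[
\psi(y)=\exp(y-R)-1-(y-R)-\tfrac12(y-R)^2\qquad\mbox{for }y\ge R .
\]
The function $\psi$ is convex and $C^2$, and $\psi'\ge\psi$. The penalized action is
\[
f_\psi(x,\tau)=f(x,\tau)-\psi(\|\dot\tau\|^2).
\]

\begin{lemma}\label{apriori}
A critical point $z$ of $f_\psi$ with $f_\psi(z)\le L^2$ is a geodesic of $g$, and $g(\dot z,\dot z)\le L^2$.
\end{lemma}
\dimo Let $z=(x,\tau)$, $y=\|\dot\tau\|^2$ and $\nu=\psi'(y)\geq0$. Then $z$ is a critical point of the action of $g-\nu dt^2$, and so it is a smooth geodesic of this metric. By the convexity of $\psi$, its constant $e$ satisfies
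\[
e=f(z)-\nu y=f_\psi(z)+\psi(y)-y\psi'(y)\le L^2 .
\]
Given $s$, there is $s_0$ such that $|\dot\tau(s_0)|\le|\Delta|$ and $\tau$ is monotone between $s_0$ and $s$. Indeed, take the zero of $\dot\tau$ nearest to $s$ or, if there is no zero, use the mean value theorem. Between $s_0$ and $s$, the variation of $\tau$ inside $[t_-,t_+]$ is at most $t_+-t_-$. Lemma \ref{gronwall}, applied to $g-\nu dt^2$ with the constants $c+\nu$ and $k$, gives
\[
2(c^{-1}+\nu)^2\,\dot\tau(s)^2\le\big((c+\nu)L^2+2(c+\nu)^2\Delta^2\big)\exp(4k(t_+-t_-)).
\]
Since $c+\nu\le c^2(c^{-1}+\nu)$, we obtain $\dot\tau(s)^2\le R$. Hence $y\le R$ and $\nu=0$. \cvd

Let $W_m=T^*+{\rm span}\{\sin(i\pi s):1\le i\le m\}$, and let $f_m$ be the restriction of $f_\psi$ to $\Omega\times W_m$.

\begin{lemma}\label{ps}
Let $z_j\in\Omega\times W_{m_j}$, where $m_j$ is either constant or tends to infinity. If $f_\psi(z_j)$ is bounded above and $df_{m_j}(z_j)\to0$, then $(z_j)$ has a convergent subsequence.
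\end{lemma}
\dimo Put $z_j=(x_j,\tau_j)$, $y_j=\|\dot\tau_j\|^2$ and $\nu_j=\psi'(y_j)$. The letter $C$ denotes constants independent of $j$. The bound on $f_\psi(z_j)$ gives
\begin{equation}\label{xbound}
\|\dot x_j\|^2\le C(1+y_j+\psi(y_j))\le C(1+y_j+\nu_j).
\end{equation}
For $u\in H^1_0$,
\begin{equation}\label{dtau}
df_\psi(z_j)[0,u]=\int_0^1\big(2\Theta(\dot x_j,\dot x_j)-\partial_t\beta\,\dot\tau_j^2\big)u\,ds-2\int_0^1(\beta+\nu_j)\,\dot\tau_j\dot u\,ds .
\end{equation}
Take $u=\tau_j-T^*$. Then $\|\dot u\|^2=\int\dot\tau_j\dot u=y_j-\Delta^2$, and $|u|\le t_+-t_-$ wherever the first integrand is not zero. Together with (\ref{xbound}), this gives
\[
\nu_j(y_j-\Delta^2)\le C(1+y_j+\nu_j).
\]
As $\psi'(y)\to+\infty$ when $y\to+\infty$, the sequence $(y_j)$ is bounded, and so are $(\nu_j)$ and $(\|\dot x_j\|)$. Up to a subsequence, $z_j\to z=(x,\tau)$ weakly in $H^1$ and uniformly.

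Let $\bar\tau_j$ be the $H^1_0$--orthogonal projection of $\tau$ on $W_{m_j}$. In both cases $\bar\tau_j\to\tau$ in $H^1$, so $u_j=\tau_j-\bar\tau_j$ tends to $0$ weakly and uniformly. By (\ref{dtau}), $\int(\beta+\nu_j)\dot\tau_j\dot u_j\to0$. By weak convergence, also $\int(\beta+\nu_j)\dot{\bar\tau}_j\dot u_j\to0$. Subtracting, we get $\|\dot u_j\|\to0$, and thus $\tau_j\to\tau$ in $H^1$.

Extend $\beta$ and $g_t$ to $\R^N\times\R$ with bounded values and first derivatives, representing $g_t$ by uniformly positive definite matrices $A$. Let $\Pi(x)$ be the orthogonal projection of $\R^N$ on $T_x\Sigma$. The vectors $\zeta_j=\Pi(x_j)(x_j-x)\in T_{x_j}\Omega$ are bounded in $H^1$ and tend to $0$ uniformly. Since $\Pi(x_j)\dot x_j=\dot x_j$ and $\Pi(x)\dot x=\dot x$, we have $\dot\zeta_j-(\dot x_j-\dot x)\to0$ in $L^2$. Hence
\[
o(1)=df_\psi(z_j)[\zeta_j,0]=2\int_0^1\langle A(z_j)\dot x_j,\dot x_j-\dot x\rangle\,ds+o(1).
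\]
By weak convergence, $\int\langle A(z_j)\dot x,\dot x_j-\dot x\rangle\to0$. Therefore $\|\dot x_j-\dot x\|\to0$. \cvd

\noindent{\bf Proof of Proposition \ref{saddle}.}
Since $R\ge\Delta^2$, we have $f_\psi\ge-c\Delta^2$ on $\Omega\times\{T^*\}$. Choose $\rho>R$ with $L^2-\psi(\rho)<-c\Delta^2$. The set $Q_m=\{\tau\in W_m:\|\dot\tau\|^2\le\rho\}$ is a closed ball centered at $T^*$. Let $\Gamma_m$ be the family of continuous maps $Q_m\to\Omega\times W_m$ which agree on $\partial Q_m$ with $h_0(\tau)=(\xi(\tau),\tau)$. By Brouwer's degree, the image of every $h\in\Gamma_m$ meets $\Omega\times\{T^*\}$. Hence
\[
\max_{\partial Q_m}f_\psi\circ h_0<-c\Delta^2\le c_m:=\inf_{h\in\Gamma_m}\max_{Q_m}f_\psi\circ h\le L^2 .
\]
By Lemma \ref{ps}, $f_m$ satisfies the Palais--Smale condition. So the deformation lemma \cite{Pa} yields a critical point $z_m$ of $f_m$ at the level $c_m$. By Lemma \ref{ps} again, a subsequence of $(z_m)$ converges to some $z$ with $f_\psi(z)\le L^2$. As the union of the $W_m$ is dense in $W$, the curve $z$ is a critical point of $f_\psi$. Lemma \ref{apriori} concludes the proof. \cvd

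\section{Ribbons and truncated metrics}\label{secrib}

We return to a globally hyperbolic spacetime (\ref{split}), with $p,q$ in the interior of a slab $D$. The next lemma produces the map required in Proposition \ref{saddle}, with no loss in the constant. For a given time component, the curve crosses the ribbon at constant speed $L$ and then waits on the opposite edge.

\begin{lemma}\label{section}
Let $\Phi$ be a ribbon in $D$ from $p$ to $q$ of width less than $L$. To each $\tau\in W$ with values in $[t_-,t_+]$ one can assign a curve $x_\tau$ from $x_p$ to $x_q$, depending continuously on $\tau$ in the $H^1$ topology, such that $(x_\tau,\tau)$ lies in the image of $\Phi$ and $f(x_\tau,\tau)\le L^2$.
\end{lemma}
\dimo With the notation (\ref{EFG}), the equation $Ev^2+2FvV+GV^2=L^2$ has the positive solution
\[
V(t,\lambda,v)=\frac{-Fv+\sqrt{(F^2-EG)v^2+GL^2}}{G}.
\]
Put $V(t,\lambda,v)=V(t,1,v)$ for $\lambda\ge1$. The functions $G$ and $F^2-EG$ are bounded below by positive constants. Therefore $V\le C(1+|v|)$ and
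\begin{equation}\label{lip}
|V(t,\lambda,v)-V(t',\lambda',v')|\le C(1+|v|)\big(|t-t'|+|\lambda-\lambda'|\big)+C|v-v'| .
\end{equation}
So the problem $\dot\lambda=V(\tau,\lambda,\dot\tau)$, $\lambda(0)=0$, has a unique solution $\lambda_\tau\in H^1([0,1],\R)$, which is increasing. If $\tau_n\to\tau$ in $H^1$, then (\ref{lip}) and Gronwall's inequality give $\lambda_{\tau_n}\to\lambda_\tau$ uniformly. Using (\ref{lip}) once more, the convergence holds in $H^1$.

We claim that $\lambda_\tau(1)\ge1$. Otherwise $(\tau,\lambda_\tau)$ is a spacelike curve of length $L$ in the rectangle. Followed by the segment $\{t_q\}\times[\lambda_\tau(1),1]$, it becomes a crossing longer than the width of $\Phi$, which is absurd.

Now put $x_\tau=X(\tau,\min\{\lambda_\tau,1\})$. This curve ends at $x_q$. It depends continuously on $\tau$, because truncation and composition with smooth maps are continuous in $H^1$. The integrand of $f(x_\tau,\tau)$ equals $L^2$ while $\lambda_\tau<1$, and equals $E\dot\tau^2\le0$ afterwards. \cvd

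Next we freeze the metric across a thin layer at each end of the slab. By a {\em domain} we mean a compact connected submanifold of $\es$ of codimension $0$, possibly with boundary.

\begin{proposition}\label{frozen}
Let $\Phi$ and $L$ be as in Lemma \ref{section}. Let $B$ be a domain whose interior contains the image of $X$, and let $\varepsilon>0$. Then there are $\eta\in(0,\varepsilon)$, a closed manifold $\Sigma\supset B$, a metric $\hat g$ of the form (\ref{split}) on $\Sigma\times\R$, and a $\hat g$--geodesic $z:[0,1]\to\Sigma\times\R$ from $p$ to $q$, such that:
\begin{itemize}
\item[(i)] $\hat g=g$ on $U=B\times[t_-+\eta,t_+-\eta]$, and $p,q$ are interior to $U$;
\item[(ii)] $\hat g(\dot z,\dot z)\le L^2$;
\item[(iii)] if $z$ is spacelike and is reparametrized by arc length, then $|\dot t|\le\varepsilon$ at every point where $t=t_+-\eta$ or $t=t_-+\eta$.
\end{itemize}
\end{proposition}
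\dimo Take a domain $B'$ containing $B$ in its interior. Let $\Sigma$ be the double of $B'$, or $B'$ itself if it has no boundary. Fix a Riemannian metric $h$ on $\Sigma$, and a function $\varphi:\Sigma\to[0,1]$ equal to $1$ on $B$ and supported in the interior of $B'$. For small $\eta$, so that $t_p,t_q\in(t_-+\eta,t_+-\eta)$, choose $\chi:\R\to[t_-,t_+]$ with
\[
\chi(t)=t\ \mbox{on }[t_-+\eta,t_+-\eta],\qquad0\le\chi'\le1,\qquad\chi'=0\ \mbox{outside }[t_-,t_+].
\]
Define
\[
\hat g=\varphi\,\big(g_{\chi(t)}-\beta(x,\chi(t))\,dt^2\big)+(1-\varphi)\,(h-dt^2).
\]
This metric satisfies (i). It is of the type considered in Section \ref{secfun}, and the constants $c,k$ in (\ref{bounds}) can be chosen {\em independently of $\eta$}.

For $\tau\in W$ put $\xi(\tau)=x_{\chi\circ\tau}$, as given by Lemma \ref{section}. This is a continuous map whose values are curves in $B$. Since $|(\chi\circ\tau)\dot{}\,|\le|\dot\tau|$, the action $\hat f$ of $\hat g$ satisfies
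\[
\hat f(\xi(\tau),\tau)\le f(x_{\chi\circ\tau},\chi\circ\tau)\le L^2 .
\]
So Proposition \ref{saddle} gives a geodesic $z$ with property (ii).

Suppose that $z$ is spacelike with unit speed, and consider a point where $t=t_+-\eta$ and $\dot t\neq0$. Follow $z$ in the direction in which $t$ increases. Both endpoints lie below this level, so we reach a first zero of $\dot t$. Along the way, the variation of $t$ inside $[t_-,t_+]$ is at most $\eta$. By Lemma \ref{gronwall}, $c+2P^2\le c\exp(4k\eta)$ at the given point, whence
\[
\dot t^{\,2}\le\tfrac12c^3\big(\exp(4k\eta)-1\big).
\]
The same bound holds at the level $t_-+\eta$. As $c$ and $k$ do not depend on $\eta$, property (iii) holds if $\eta$ is small enough. \cvd

\section{Geodesic connectedness}\label{secmain}

\noindent{\bf Proof of Theorem \ref{main}.}
Write $d=d_D(p,q)$. By (\ref{ineq}), we can fix numbers
\[
0<\ell_p<r_D(p),\qquad0<\ell_q<r_D(q),\qquad\ell_p+\ell_q>d .
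\]
For each $j$, choose a ribbon of width less than $d+1/j$. Choose also a domain $B_j$ whose interior contains the projections on $\es$ of this ribbon and of the compact set $J(p)\cap D$. We may assume that each compact subset of $\es$ lies in the interior of $B_j$ for all large $j$. Proposition \ref{frozen}, with $L=d+1/j$ and $\varepsilon=1/j$, yields numbers $\eta_j$, sets $U_j$, metrics $\hat g_j$ and geodesics $z_j$.

\smallskip
{\em Step 1. Each $z_j$ is spacelike.} Otherwise $z_j$ is causal for $\hat g_j$, so $t$ is monotone along it and stays between $t_p$ and $t_q$. As long as $z_j$ remains in $U_j$, it is a causal curve of $g$ and lies in $J(p)\cap D$. Hence it never reaches $\partial B_j\times\R$. It follows that $q\in J(p)$, a contradiction.

From now on, $z_j:[0,\ell_j]\to\Sigma_j\times\R$ has unit speed, and $\ell_j\le d+1/j$. Let $s_j$ be the least of three numbers: $\ell_p$, $\ell_j$, and the first parameter at which $z_j$ meets $\partial U_j$ (if there is one). On $[0,s_j]$ the curve $z_j$ is a geodesic of $g$ contained in $D$. By Proposition \ref{frozen} (iii), and after passing to a subsequence, one of the following holds for all $j$:
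\begin{itemize}
\item[(A)] $s_j=\ell_p$;
\item[(B)] $s_j=\ell_j$, so that $z_j(s_j)=q$;
\item[(C)] $z_j(s_j)\in\partial B_j\times\R$;
\item[(D)] $t(z_j(s_j))$ is within $1/j$ of $t_-$ or $t_+$, and $|dt(\dot z_j(s_j))|\le1/j$.
\end{itemize}

{\em Step 2. The velocities $\dot z_j(0)$ are bounded.} If they are not, apply Lemma \ref{nearnull} to a diverging subsequence. Case (A) is excluded because $s_j\to0$. Case (B) is excluded because $q\notin J(p)$. Case (C) is excluded because the points $z_j(s_j)$ converge in $\m$. Case (D) is excluded because $|dt(\dot z_j(s_j))|\to+\infty$. This is a contradiction.

\smallskip
{\em Step 3. Only (A) and (B) can occur.} Up to a subsequence, $s_j\to s_*\le\ell_p$ and $\dot z_j(0)$ converges to a unit spacelike vector. Let $\gamma:[0,\omega)\to\m$ be the maximal geodesic with this initial velocity. By continuous dependence, $\gamma(s)\in D$ for $s<\min\{\omega,s_*\}$. If $\omega\le s_*$, then $\gamma$ is an obstructing geodesic of length less than $r_D(p)$, which is impossible.

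Thus $\gamma$ is defined on $[0,s_*]$. Consequently, the velocities of the arcs $z_j|_{[0,s_j]}$ stay in a compact subset of $T\m$, and $\dot z_j(s_j)\to\dot\gamma(s_*)$. This rules out (C). In case (D), the arc $\gamma|_{[0,s_*]}$ would end tangentially on $\partial D$, and would again be obstructing with length less than $r_D(p)$.

\smallskip
{\em Step 4. Conclusion.} We have shown that, along a subsequence, the initial arc of $z_j$ of length $\min\{\ell_p,\ell_j\}$ is a geodesic of $g$ in $D$, with velocities in a fixed compact subset of $T\m$. Steps 2 and 3 apply equally to the reversed curves, which start at $q$. So, along a further subsequence, the same holds for the final arc of length $\min\{\ell_q,\ell_j\}$.

For large $j$ we have $\ell_j<\ell_p+\ell_q$, and the two arcs cover $z_j$. Hence $z_j$ is a geodesic of $g$ from $p$ to $q$, contained in $D$, with velocities in a fixed compact set. A subsequence converges to a spacelike geodesic in $D$ from $p$ to $q$ of length at most $d$. \cvd

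\noindent{\bf Proof of Theorem \ref{hr}.}
By the Avez--Seifert theorem, we may assume that $q\notin J(p)$. Take a ribbon as in Definition \ref{global} (ii), and write its two lightlike curves from $(t_p,0)$ as $t=u_\pm(\lambda)$, $\lambda\in[0,1]$. A crossing satisfies $n_-\dot\lambda<\dot t<n_+\dot\lambda$ almost everywhere. By comparison of differential equations, it lies in the compact set $\{u_-(\lambda)\le t\le u_+(\lambda)\}$. By (\ref{crossbound}), there is a constant $w$ with $d_D(p,q)\le w$ for every slab $D$ containing $p$ and $q$ in its interior. Slab completeness provides such a slab with $r_D(p)>w$, and Theorem \ref{main} applies. \cvd

\begin{remark}{\em
The radii do not change when we pass to the universal covering. Hence every ribbon of width less than $r_D(p)+r_D(q)$ yields a geodesic in the homotopy class of paths determined by that ribbon.}
\end{remark}

\section{Completeness criteria and the comparison theorem}\label{secappl}

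Call a metric of the form (\ref{split}) {\em regular} if some slice is complete and if $\beta$, $1/\beta$, $\partial_t\beta$ and $\Theta$ (relative to $g_t$) are bounded on each slab. The metrics $g_t$ are then complete and uniformly equivalent on each slab, and the slices are Cauchy hypersurfaces.

Consider a unit spacelike geodesic contained in a slab of a regular metric. Each of its points is joined, by an arc on which $t$ is monotone, to the initial point or to a zero of $\dot t$. So $\dot t$ is bounded by Lemma \ref{gronwall}, and $\dot x$ is bounded by (\ref{teq}). If the geodesic has finite length, it can therefore be extended. Thus, {\em for a regular metric, only the geodesics which end tangentially on $\partial D$ contribute to $r_D$}.

\begin{proposition}\label{criteria}
Let $t$ be a Cauchy temporal function with range $\R$. Then $\m$ is slab complete in each of the following cases.
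\begin{itemize}
\item[(i)] $\m$ is spacelike geodesically complete, and a group of isometries preserving $dt$ acts cocompactly on $\m$.
\item[(ii)] The metric is regular, and $\beta$, $1/\beta$, $\partial_t\beta$ are bounded on $\m$. Moreover, for each $\varepsilon>0$ there is $T_\varepsilon$ such that $\Theta\le\varepsilon g_t$ for $t\ge T_\varepsilon$ and $\Theta\ge-\varepsilon g_t$ for $t\le-T_\varepsilon$.
\item[(iii)] The metric is standard stationary, $g=g_0+2g_0(\delta,\cdot)dt-\beta dt^2$, with $g_0$ complete. Moreover, either $\delta=0$, or $|\delta|$ and $1/\beta$ are bounded.
\end{itemize}
\end{proposition}
\dimo Fix $p$, $q$ and $L$, and consider the slabs $D=\{|t|\le T\}$.

(i) The unit vectors tangent to the slices form a compact set modulo the group. By completeness, $t$ varies by at most a constant $C(L)$ along any geodesic of length at most $L$ with such an initial velocity. It suffices to take $T>C(L)+|t_p|+|t_q|$.

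(ii) Let $\varepsilon\le1$, and assume as we may that $T_\varepsilon>|t_p|+|t_q|$. By (\ref{teq}), a unit spacelike geodesic satisfies $\dot P\ge-\varepsilon-\kappa P^2$ while $t\ge T_\varepsilon$, where $\kappa\ge1$ does not depend on $\varepsilon$. Choose $\varepsilon$ with $\sqrt{\varepsilon\kappa}\,L\le\pi/4$, and then $T>T_\varepsilon+L/\inf\beta$. Follow a geodesic backward from a tangency with $\{t=T\}$. At distance $\sigma\le L$ from the tangency, and as long as $t\geq T_\varepsilon$,
\[
P\le\sqrt{\varepsilon/\kappa}\,\tan(\sqrt{\varepsilon\kappa}\,\sigma)\le1,\qquad\mbox{whence}\quad t\ge T-\sigma/\inf\beta>T_\varepsilon .
\]
So the geodesic does not reach $p$ or $q$ within length $L$. The slice $\{t=-T\}$ is treated in the same way.

(iii) The radii depend only on $g$ and $t$, so we may compute in the stationary splitting. Along a unit spacelike geodesic, $C=g_0(\delta,\dot x)-\beta\dot t$ is constant and
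\[
|\dot x|^2+\big(g_0(\delta,\dot x)^2-C^2\big)/\beta=1 .
\]
Suppose that $|\delta|$ and $1/\beta$ are bounded. Then $|\dot x|$ and $|\dot t|$ are bounded in terms of $|C|$, so the geodesic is complete. If it is tangent to a slice, then $|C|\le\sup|\delta|$, and we conclude as in (i).

Suppose now that $\delta=0$. Then $g_0/\beta$ is complete, because the slices are Cauchy \cite[Proposition 3.5]{Sa}. If $C=0$, the geodesic lies in a slice and is complete. If $C\ne0$, it is nowhere tangent to a slice. If, in addition, it has finite length and stays in $D$, then $\int ds/\beta\le2T/|C|$. Its $g_0/\beta$--length is then at most $\int(\beta^{-1/2}+|\dot t|)\,ds<+\infty$. So it stays in a compact set, its velocity is bounded, and it can be extended. Thus $r_D\equiv+\infty$. \cvd

\begin{remark}{\em
Let us combine Proposition \ref{criteria} with Theorem \ref{hr} and Remark \ref{nohor}.

(1) Case (iii) gives the theorem of \cite{GM1} and the static case of \cite{CFS}.

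(2) Case (ii) gives the theorem of \cite{BFM}. It also allows $g_t$ to grow like $t^2$, rather than like $o(|t|)$.

(3) Let a closed Lorentzian manifold be spacelike complete and carry a closed timelike $1$--form. A primitive of this form is a Cauchy temporal function on the universal covering, and case (i) applies there. If the covering has no horizons, then every homotopy class of paths with fixed endpoints contains a geodesic, as in the Riemannian case.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{comparison}.}
The metric is regular, so we only have to estimate the tangent geodesics and the width of one ribbon. We argue at the future end, since the past end is symmetric.

Assume that $\Theta\le(a'/a)g_t$ for $t\ge t_1$, with $a$ positive and non--decreasing. Consider a unit spacelike geodesic in $D$ which starts at a level $\le t_1$ and ends tangentially on $\{t=T\}$, where $T=t_+>t_1$. For $t\ge t_1$, (\ref{teq}) gives $\ddot t\ge-(a'/a)(1+\dot t^{\,2})$. Hence $a(t)^2(1+\dot t^{\,2})$ is non--decreasing while $\dot t\ge0$ and $t\geq t_1$. Comparing with the next zero of $\dot t$, we find
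\[
\dot t\le\big(a(T)^2/a(t)^2-1\big)^{1/2}\qquad\mbox{whenever }\dot t>0\mbox{ and }t\ge t_1 .
\]
If $a$ is constant, no such geodesic exists. In general, the geodesic has to climb from $t_1$ to $T$, so its length is at least
\begin{equation}\label{leg}
\int_{t_1}^T\big(a(T)^2/a(t)^2-1\big)^{-1/2}dt\ \ge\ \frac1{a(T)}\int_{t_1}^Ta\,dt .
\end{equation}

(a) Let $p\ne q$ and $D=\es\times[-T,T]$. With $t_1=0$ and $a=e^{Ht}$, the left side of (\ref{leg}) gives
\begin{equation}\label{rds}
r_D(p),\ r_D(q)\ \ge\ \tfrac1H\arccos e^{-HT}.
\end{equation}
Take the vertical ribbon over a minimizing $g_0$--geodesic of constant speed, so that $G\le d_0^2e^{2H|t|}$. Given a crossing, let $T'$ be the maximum of $|t|$ along it. Define $\alpha\in[0,\pi/2)$ by $\cos\alpha=e^{-HT'}$. By the Cauchy--Schwarz inequality,
\[
\big(G\dot\lambda^2-\dot t^{\,2}\big)^{1/2}+\big(e^{2H(T'-|t|)}-1\big)^{1/2}|\dot t|\ \le\ e^{H(T'-|t|)}\sqrt G\,\dot\lambda\ \le\ \frac{d_0\,\dot\lambda}{\cos\alpha}.
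\]
Along the crossing, $|t|$ goes from $0$ to $T'$ and back. Moreover,
\[
\int_0^{T'}(e^{2Hu}-1)^{1/2}du=\tfrac1H(\tan\alpha-\alpha).
\]
Hence the crossing has length at most $d_0/\cos\alpha-\frac2H(\tan\alpha-\alpha)$. The derivative of this function of $\alpha$ is $(d_0-\frac2H\sin\alpha)\sin\alpha/\cos^2\alpha$. Maximizing, we obtain
\begin{equation}\label{dds}
d_D(p,q)\le\tfrac2H\arcsin\tfrac{Hd_0}2\qquad\mbox{if }d_0\le2/H .
\end{equation}
If $d_0<2/H$, then (\ref{rds}) and (\ref{dds}) imply (\ref{ineq}) for large $T$, and Theorem \ref{main} applies.

(b) Let $q\notin J(p)$. Fix $t_1>\max\{t_p,t_q\}$ such that the hypothesis holds for $t\geq t_1$, and take $a\equiv1$ in the first alternative. For a fixed vertical ribbon we have $G\le C^2a(t)^2$ when $t\ge t_1$, and its crossings satisfy $|\dot t|<\sqrt G\,\dot\lambda$. In the first alternative, $G$ is bounded for $t\ge t_1$. In the second one, $\int_{t_1}^t du/a(u)\le C$ along every crossing, so all crossings stay below a fixed level. The same holds at the past end. By (\ref{crossbound}), $d_D(p,q)\le w$ for a constant $w$ independent of $D$.

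In the first alternative, no obstructing geodesic from $p$ or $q$ ends on $\{t=T\}$. In the second one, the right side of (\ref{leg}) is unbounded as $T\to+\infty$. Otherwise $A(T)=\int_{t_1}^Ta\,dt$ would satisfy $A'\ge A/C'$ for large $T$ and some $C'>0$. Then $A$ and $a\ge A/C'$ would grow exponentially, contradicting $\int^{+\infty}dt/a=+\infty$. So we can choose $t_+$, and likewise $t_-$, with $r_D(p)>w$. Theorem \ref{main} and the Avez--Seifert theorem complete the proof. \cvd

\section*{Appendix: Accuracy of the hypotheses and some counterexamples}

\textbf{\em \S1. The constants are optimal.}
Consider the metric $a(t)^2|dx|^2-dt^2$ on $\R^n\times I$, with $a'>0$. A unit spacelike geodesic projects onto a straight line. It has $\ddot t<0$, and $a^2(1+\dot t^{\,2})$ is constant along it. So a geodesic which joins two distinct points of the slice $t=t_0$ rises to some level $T$ and comes back. The Euclidean distance between its endpoints is
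\[
2\int_{t_0}^T\frac{dt}{a(t)\sqrt{1-a(t)^2/a(T)^2}} .
\]

For the de Sitter metric $a=e^{Ht}$ and $t_0=0$, this distance is $\frac2H\sin\alpha$ and the length of the geodesic is $2\alpha/H$, where $\cos\alpha=e^{-HT}$. Thus, points at distance $d_0\ge2/H$ are not joined. For $d_0<2/H$, the length is exactly the bound in Theorem \ref{comparison} (a).

For the unconnected pairs with $d_0=2/H$, (\ref{dds}) gives $d_D(p,q)\le\pi/H$. By (\ref{rds}), $r_D(p)+r_D(q)$ exceeds any number less than $\pi/H$ when $D$ is large. Hence (\ref{ineq}) cannot be relaxed to $d_D<(1+\varepsilon)(r_D(p)+r_D(q))$. Nor can $d_D$ be replaced by the intrinsic distance of a slice, since $2<\pi$.

For $a=t^\kappa$ on $(0,+\infty)$ with $\kappa>1$, and $t_0=1$, the distance above equals
\[
2\,T^{1-\kappa}\int_{1/T}^1u^{-\kappa}(1-u^{2\kappa})^{-1/2}du ,
\]
which is bounded in $T\geq1$. So this spacetime, which has $\Theta=\kappa g_t/t$, is not geodesically connected.

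\smallskip
\noindent\textbf{\em \S2. Geodesic completeness does not suffice.}
The static example in \cite[Appendix A, \S3(b)]{CFS} is globally hyperbolic, has no horizons, and is not geodesically connected, but it is incomplete. Here is a complete one, in any dimension $n+1\ge3$. Let $\langle\cdot,\cdot\rangle$ be the metric of Minkowski spacetime ${\mathbb L}^n$, with time coordinate $t$, and put $\phi(w)=\exp(\tanh w)$. On ${\mathbb L}^n\times\R$, with coordinates $(\zeta,y)$, consider the analytic metric
\[
g=\langle d\zeta,d\zeta\rangle+\frac{dy^2}{\phi(\langle\zeta,\zeta\rangle)} .
\]
Its lapse is $1$, and its slices are uniformly equivalent to Euclidean space. So it is globally hyperbolic and has no horizons. Its geodesics satisfy
\[
\dot y=C\,\phi(\langle\zeta,\zeta\rangle),\qquad\ddot\zeta=-C^2\phi'(\langle\zeta,\zeta\rangle)\,\zeta
\]
for a constant $C$. As $\phi$ and $\phi'$ are bounded, $g$ is geodesically complete.

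Let $p=(0,0)$ and $q=(v,\pi)$, where $v\ne0$ is lightlike. Along a geodesic from $p$, the vector $\zeta$ solves a linear equation with a scalar coefficient and vanishes initially. Hence it is always a multiple of $\dot\zeta(0)$. If the geodesic reaches $q$, then $C\ne0$ and $\dot\zeta(0)$ is lightlike, so $\langle\zeta,\zeta\rangle\equiv0$. Since $\phi(0)=\phi'(0)=1$, we get
\[
y=Cs,\qquad\zeta=C^{-1}\sin(Cs)\,\dot\zeta(0).
\]
Thus $\zeta=0$ when $y=\pi$, and no geodesic joins $p$ to $q$.

The radius $r_D$ detects this failure. The curves $s\mapsto(v\sin s,s)$, with $v$ lightlike, are unit geodesics, and they become tangent to arbitrarily late slices at $s=\pi/2$. Hence $r_D(p)\le\pi/2$ for every slab of $t$ around $p$. In particular, the question in \cite[Section 5]{Sa}, whether Cauchy slices and finite arrival times imply geodesic connectedness, has a negative answer even for complete metrics.

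\smallskip
\noindent\textbf{\em \S3. Limits of the results.}
Condition (\ref{ineq}) is sufficient but not necessary: antipodal points of de Sitter spacetime are joined, while some arbitrarily close pairs are not. Our notion of absence of horizons requires the light signals to travel along a single ribbon. We do not know whether the finiteness of the arrival times of \cite{Sa} is enough in Theorem \ref{hr}. Finally, we do not claim that every stationary spacetime covered by \cite{CFS} is slab complete. For arbitrary $\beta$ and $\delta\ne0$, that theorem and Theorem \ref{main} should be regarded as complementary.

\end{document}
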